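\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\OT}{\Omega_{T_0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Harnack inequality and continuity of solutions to degenerate parabolic equations with singular drift and time-dependent data from the sharp Kato class}
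\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local boundedness, continuity and the intrinsic Harnack inequality for quasi-linear parabolic equations of $p$-Laplace type with measurable coefficients, for all $p>2$ and $n\ge1$. The drift and the potentials belong to non-linear Kato classes, the right-hand side may be a time-dependent measure, and the Harnack constants do not depend on the solution. The measure is controlled by a parabolic potential which bounds solutions from below as well as from above. As a result, our Kato condition on it is both sufficient and necessary for continuity.
\end{abstract}

\bigskip
Keywords: degenerate parabolic equations, Kato class, measure data, potential estimates, continuity, Harnack inequality.

\section{Introduction and main results}

The subject of this paper is the local behaviour of solutions to
\begin{equation}\label{eq}
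u_t-\div\A(x,t,u,\n u)=a_0(x,t,u,\n u)+\mu\qquad\text{in }\OT=\Omega\times(0,T_0).
\end{equation}
Here $\Omega\subset\R^n$ is a domain, $n\ge1$, and $\mu$ is a signed Radon measure. The Carath\'eodory functions $\A$ and $a_0$ satisfy
\begin{equation}\label{str}
\begin{aligned}
\A(x,t,u,\zeta)\cdot\zeta&\ge c_1|\zeta|^p-\big(g_1(x)|u|^{p-1}+f_1(x,t)\big)^{p'},\\
|\A(x,t,u,\zeta)|&\le c_2|\zeta|^{p-1}+g_1(x)|u|^{p-1}+f_1(x,t),\\
|a_0(x,t,u,\zeta)|&\le h(x)|\zeta|^{p-1}+g_2(x)|u|^{p-1}+f_2(x,t),
\end{aligned}
\end{equation}
with $p>2$, $p'=\frac p{p-1}$, $c_1,c_2>0$ and nonnegative $h,g_1,g_2,f_1,f_2$. We call $n,p,c_1,c_2$ the data. The letter $\g$ stands for positive constants depending only on them. We first recall what is known.

For the Schr\"odinger equation the role of the Kato class in the Harnack inequality was found by Aizenman and Simon \cite{AS}. Zhang \cite{Z} treated linear parabolic equations. For the elliptic $p$-Laplacian, Kilpel\"ainen and Mal\'y \cite{KM} bounded solutions on both sides by the Wolff potential, and Biroli \cite{Bi} introduced the corresponding non-linear Kato class.

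In the degenerate parabolic case with measurable coefficients, the intrinsic Harnack inequality is due to DiBenedetto, Gianazza and Vespri \cite{DGV}, and its weak form to Kuusi \cite{Ku}. Liskevich and Skrypnik \cite{LS} added lower order terms from Kato classes, for $2<p<n$. Their continuity and Harnack theorems have three restrictions. The drift coefficient is $h=1$. The functions $f_1,f_2$ do not depend on $t$. Unless $g_1=g_2=0$, the Harnack constant depends on $\sup u$, and in all cases the inequality is obtained only where $u$ exceeds a multiple of the radius plus the potentials of all the coefficients. Related continuity results for other equations, again in terms of elliptic potentials, are in \cite{Li1,Li2}. For time-dependent measures Liskevich, Skrypnik and Sobol \cite{LSS} proved an upper bound by a parabolic potential. The finiteness of that potential is not necessary for continuity (Remark~\ref{r:ex}).

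We remove these three restrictions and the bound $p<n$, and we identify the exact condition on the right-hand side.

For $m=1,2$ and $V\ge0$, extended by zero outside $\Omega$, let
\[
W_m^V(x,R)=\int_0^R\Big(r^{p-n}\int_{B_r(x)}V\,dy\Big)^{\frac1{p-2+m}}\frac{dr}r .
\]
Put $V_1=h^p+g_2$ and $V_2=g_1^{p'}$. We assume that $V_1$ and $V_2$ belong to the classes $K_p$ and $\widetilde K_p$ of \cite{LS}, that is,
\begin{equation}\label{H}
\cH(R):=\sup_{x\in\R^n}\big(W_1^{V_1}(x,R)+W_2^{V_2}(x,R)\big)\to0\qquad(R\to0).
\end{equation}

The free terms are measured by a different potential. Let $\La(r,\tau)=(r^p/\tau)^{1/(p-2)}$ be the intrinsic height of a cylinder of radius $r$ and length $\tau$. For a measure $\nu\ge0$, a point $z=(x,t)$ and $m=1,2$, call $r\in(0,R]$ \emph{admissible} at the scale $\tau$ if
\[
\nu\big(B_r(x)\times(t-\tau,t-\tfrac\tau2)\big)>\La(r,\tau)^m\,r^n .
\]
With $\sup\emptyset=0$, set
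\begin{equation}\label{P}
E_m^\nu(z;R,\tau)=\sup\{\La(r,\tau):\ r\text{ admissible}\},\qquad
P_m^\nu(z;R,T)=\int_0^TE_m^\nu(z;R,\tau)\,\frac{d\tau}\tau .
\end{equation}
(The integrand is lower semicontinuous.) We write $\nu\in\K_m$ if for every $c>0$ and every compact $S\subset\OT$
\[
\lim_{R\to0}\ \sup_{z\in S}P_m^{c\nu}(z;R,R)=0 .
\]
On time-independent functions $\K_1$ and $\K_2$ reduce to the local versions of $K_p$ and $\widetilde K_p$ (Lemma~\ref{l:pot}). Our second assumption is
\begin{equation}\label{K}
\nu_1:=f_2\,dxdt+|\mu|\in\K_1,\qquad \nu_2:=f_1^{p'}dxdt\in\K_2 .
\end{equation}
For an open cylinder $Q$ of radius $R$ and length $T$, and for $c\ge1$, we use the quantities
\[
\F_c(Q;\nu,\sigma)=\sup_{z\in\R^{n+1}}\Big(P_1^{c\nu|_Q}(z;R,T)+P_2^{c\sigma|_Q}(z;R,T)\Big),\qquad \F_c(Q)=\F_c(Q;\nu_1,\nu_2).
\]
They increase with $c$ and $Q$. By \eqref{K}, $\F_c(Q)\to0$ as $Q$ shrinks to a point of $\OT$.

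A \emph{weak solution} is a function $u\in L^\infty_{loc}(0,T_0;L^2_{loc}(\Omega))\cap L^p_{loc}(0,T_0;W^{1,p}_{loc}(\Omega))$ which satisfies \eqref{eq} in the sense of distributions.

\begin{theorem}\label{t:bdd}
Under conditions \eqref{str}, \eqref{H} and \eqref{K}, every weak solution to \eqref{eq} is locally bounded.
\end{theorem}

\begin{theorem}\label{t:cont}
Under the same conditions, every weak solution has a continuous representative.
\end{theorem}

Our main result is the Harnack inequality for this representative.

\begin{theorem}\label{t:har}
Assume \eqref{str}, \eqref{H} and \eqref{K}. There are constants $c>c'>0$ and $\g>1$, depending only on $n,p,c_1,c_2$, with the following property. Let $u\ge0$ be a weak solution with $u_0=u(x_0,t_0)>0$, and put $\theta=(c/u_0)^{p-2}$, $\theta'=(c'/u_0)^{p-2}$. Suppose that $\cH(\rho)\le1/\g$ and
\[
Q=B_{4\rho}(x_0)\times(t_0-2\theta\rho^p,t_0+2\theta\rho^p)\subset\OT .
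\]
Then either $u_0\le\g\F_\g(Q)$, or
\[
\g^{-1}\sup_{B_\rho(x_0)}u(\cdot,t_0-\theta'\rho^p)\le u_0\le\g\inf_{B_\rho(x_0)}u(\cdot,t_0+\theta\rho^p).
\]
\end{theorem}

The first alternative involves only $f_1,f_2,\mu$, and is absent when they vanish. For instance, nonnegative solutions to
\[
u_t-\Delta_pu=\mathbf b\cdot\n u\,|\n u|^{p-2}+Vu^{p-1},\qquad |\mathbf b|^p+|V|\in K_p,
\]
satisfy the intrinsic Harnack inequality with universal constants at all radii below one which is independent of $u$. This gives, with a singular drift and with no error term, the statement suggested as a conjecture in the introduction of \cite{LS}.

The next theorem shows that $\K_1$ cannot be enlarged. Its first part is a parabolic counterpart of the two-sided estimate of \cite{KM}. We write $u_*(x,t)=\lim_{r\to0}\essinf_{B_r(x)\times(t-r,t)}u$.

\begin{theorem}\label{t:two}
Let $h=g_1=g_2=f_1=f_2=0$ in \eqref{str}, and let $\mu\ge0$ be a Radon measure.

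{\rm(i)} Let $u$ be a weak solution which is nonnegative in $B_{32R}(x_0)\times(t_0-T,t_0)\Subset\OT$. Then at $z_0=(x_0,t_0)$
\[
\frac1\g P_1^{\mu/\g}(z_0;R,T)\le u_*(z_0)\le\g\Big(P_1^{\g\mu}(z_0;R,T)+\La(R,T)+\esssup_{t_0-T<t<t_0}R^{-n}\!\int_{B_R(x_0)}\!u\,dx\Big).
\]

{\rm(ii)} If $\mu\in\K_1$, then for every $c>0$ all weak solutions to $u_t-\div\A=c\mu$ are continuous. Conversely, if for every $c>0$ this equation has a continuous weak solution, then $\mu\in\K_1$.
\end{theorem}

\begin{remark}\label{r:ex}
For $\nu=f(t)\,dxdt$ one finds from \eqref{P} that $P_1^\nu(z;R,T)\le\g\int_{t-T}^tf\,ds$. Thus $\K_1$ contains every locally integrable $f(t)\ge0$. If $f=|t-t_0|^{-1}\ln^{-2}|t-t_0|$ near $t_0$, the term of radius $r$ in the dyadic sum defining the potential of \cite{LSS} is at least $1/(\g|\ln r|)$ for small $r$. That potential is therefore infinite at $t=t_0$.
\end{remark}

\begin{remark}
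The Kato condition on $g_2$ is also sharp. If $V(x)\ge0$ and $u_t-\Delta_pu=Vu^{p-1}$ has a positive continuous solution, then $V\in K_p$ locally, by Theorem~\ref{t:two}(i) applied to $u-\min u$ and Lemma~\ref{l:pot}(i). We make no claim of necessity for the conditions on $h,g_1,f_1$. The majorants $h,g_1,g_2$ may depend on time if $u$ is known to be bounded, but Theorem~\ref{t:bdd} then fails; see Remark~\ref{r:time}.
\end{remark}

All these results are deduced from two theorems on subsolutions. Let $Q=B\times I$ be a cylinder, $\nu\ge0$ a finite measure on $Q$ and $0\le G\in L^{p'}(Q)$. We call $w\in L^\infty(I;L^2(B))\cap L^p(I;W^{1,p}(B))$ a \emph{$(\nu,G)$-subsolution} if
\begin{equation}\label{sub}
w_t-\div\ba\le\nu+\psi\quad\text{in }\mathcal D'(Q)
\end{equation}
for some $\ba\in L^{p'}(Q)$ and $\psi\in L^1(Q)$ such that, a.e.\ on $\{w>0\}$, $\psi=0$ and
\begin{equation}\label{str2}
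\ba\cdot\n w\ge c_1|\n w|^p-G^{p'},\qquad|\ba|\le c_2|\n w|^{p-1}+G .
\end{equation}
Then $w-l$ is also a $(\nu,G)$-subsolution for every $l\ge0$. We always write $\sigma=G^{p'}dxdt$.

A time $t\in\bar I$ is \emph{regular} if it is a Lebesgue point of $s\mapsto w(\cdot,s)\in L^1(B)$, one-sided at the ends of $I$. A point $(x,t)$ is a \emph{strong Lebesgue point} if the mean of $|w-w(x,t)|$ over $B_r(x)\times(t-\tau,t+\tau)$ tends to zero as $r,\tau\to0$ independently. Almost all times are regular. Almost all points are strong Lebesgue points, since the maximal operators in $x$ and in $t$ are bounded in $L^p$.

\begin{theorem}\label{t:up}
Let $w$ be a $(\nu,G)$-subsolution in $B_R(x)\times(t-T,t)$, and let $z=(x,t)$. Then
\[
w_*(z)\le\g\Big(\La(R,T)+\esssup_{t-T<s<t}R^{-n}\!\int_{B_R(x)}\!w_+(y,s)\,dy+P_1^{\g\nu}(z;R,T)+P_2^{\g\sigma}(z;R,T)\Big).
\]
If $w$ is defined near $z$ and $z$ is a strong Lebesgue point, the same bound holds for $w(z)$.
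\end{theorem}

\begin{theorem}\label{t:exp}
There are $b>0$, $C>1$ and $\eta\in(0,1)$, depending only on the data, with the following property. Let $0<N\le k$ and $T=bN^{2-p}\rho^p$. Let $w\le k$ be a $(\nu,G)$-subsolution in $Q=B_{16\rho}\times(s,s+T)$, with $s$ regular. If
\[
\frac1{|B_\rho|}\int_{B_\rho}\big(k-w_+(x,s)\big)dx\ge N\qquad\text{and}\qquad\F_C(Q;\nu,\sigma)\le N/C,
\]
then $w\le k-\eta N$ a.e.\ in $B_{2\rho}\times(s+\frac34T,s+T)$.
\end{theorem}

The proof of Theorem~\ref{t:up} raises the level step by step, as in \cite{KM,LS,LSS}. However, it runs over disjoint time layers instead of nested cylinders, and carries along a growth bound at all larger radii, of the kind used by DiBenedetto and Herrero \cite{DH}.

The closest precedent for \eqref{P} is the Wiener criterion of Avelin and Parviainen \cite{AP} for $u_t=\Delta_pu$. Their series has the form of $P_1$, with a capacity in place of $\nu$, and they bound capacitary potentials from above by it. Our lower bound follows the scheme of their sufficiency proof: passage from mass to positivity (see also \cite{AKN}), then selection of nested cylinders. Theorem~\ref{t:up} covers general measures and measurable, non-monotone structures, and its proof uses no comparison principle.

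Section~\ref{s:aux} contains auxiliary facts and integral estimates. Theorems~\ref{t:up}, \ref{t:bdd} and \ref{t:exp} are proved in Sections~\ref{s:up}, \ref{s:bdd} and \ref{s:exp}. Continuity and the Harnack inequality follow in Sections~\ref{s:cont} and \ref{s:har}, and Theorem~\ref{t:two} in Section~\ref{s:low}.

\section{Auxiliary material and integral estimates of solutions}\label{s:aux}

The change of variables $x=\rho\tilde x$, $t=N^{2-p}\rho^p\tilde t$, $u=N\tilde u$ preserves the data. It divides $\nu$ by $N\rho^n$ and $\sigma$ by $N^2\rho^n$. Hence it divides $\La$, $P_m$ and $\F_c$ by $N$, and it leaves $\cH$ unchanged at corresponding radii.

\subsection{Auxiliary propositions}

Directly from \eqref{P},
\begin{equation}\label{dy}
P_m^{\nu+\nu'}\le P_m^{2\nu}+P_m^{2\nu'},\qquad
P_m^\nu(z;R,T)=\int_{T/2}^T\sum_{j\ge0}E_m^\nu(z;R,2^{-j}\tau)\,\frac{d\tau}\tau .
\end{equation}

\begin{lemma}\label{l:pot}
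{\rm(i)} If $\nu=V(x)\,dxdt$, then $\g^{-1}W_m^V(x,R)-\g\La(R,T)\le P_m^\nu(z;R,T)\le\g W_m^V(x,2R)$.

{\rm(ii)} Let $P_m^\nu(z;R,T)\le F$ for all $z\in\R^{n+1}$. If $r\le R$, $|I|\le\tau\le T$ and $\La(r,\tau)>4F$, then $\nu(B_r\times I)\le\g F^mr^n$ for every ball $B_r$ and interval $I$.

{\rm(iii)} If $P_2^\nu(z;R,T)\le F$ for all $z$ and $k\ge\g F$, then $P_1^{\nu/k}(z;R,T)\le P_2^\nu(z;R,T)$.
\end{lemma}

\begin{proof}
(i) The radius $r$ is admissible exactly when $\La(r,\tau)<\omega(r):=(\frac12r^{p-n}\int_{B_r}V)^{1/(p-2+m)}$. Put $\La_i=\La(2^{-i}R,\tau)$ and $\omega_i=\omega(2^{-i}R)$ for $i\ge0$. Since $(\La_i)$ is a geometric sequence,
\[
\g^{-1}\sum_i\La_i\mathbf 1_{\{\La_i<\omega_i\}}\le E_m^\nu(z;R,\tau)\le\sum_i\La_i\mathbf 1_{\{\La_i\le\g\omega_i\}} .
\]
Integrate over $\tau>0$, using $\int_0^\infty\La_i\mathbf 1_{\{\La_i<a\}}\frac{d\tau}\tau=(p-2)a$. The part $\tau>T$ contributes at most $(p-2)\La(R,T)$ to the integral of $E_m^\nu$, and (i) follows.

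(ii) Let $4F<\lambda<\La(r,\tau)$ and $\varrho=(\lambda^{p-2}\tau)^{1/p}<r$. Since $\ln\frac43>\frac14$, for every $z=(x,t)$ there is $\tau'\in(\frac34\tau,\tau)$ with $E_m^\nu(z;R,\tau')<\lambda$. So the radius $(\lambda^{p-2}\tau')^{1/p}\in(\varrho/2,\varrho)$ is not admissible at the scale $\tau'$, and
\[
\nu\big(B_{\varrho/2}(x)\times(t-\tfrac34\tau,t-\tfrac12\tau)\big)\le\lambda^m\varrho^n .
\]
Cover $B_r\times I$ by $\g(r/\varrho)^n$ such cylinders and let $\lambda\downarrow4F$.

(iii) Let $r$ be admissible for $E_1^{\nu/k}$, so that the cylinder in question has $\nu$-measure greater than $k\La(r,\tau)r^n$. By (ii), $\La(r,\tau)>k$ is impossible. Hence $r$ is admissible for $E_2^\nu$.
\end{proof}

The next lemma is known. For $p<n$ it is due to Biroli \cite{Bi} (see \cite[Lemma~2.5]{LS}). For $p\le n$ it follows, after scaling to the unit ball, from Wolff's inequality and Maz'ya's criterion \cite[Theorems~4.5.2 and 7.2.1]{AH}. For $p>n$ it follows from Morrey's embedding. Note that $W_1^V(x,R)\le\g W_2^V(x,2R)^{p'}$.

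\begin{lemma}\label{l:tr}
Assume \eqref{H}. For every $\eps>0$ there is $R_0>0$ such that $\int(V_1+V_2)|\varphi|^pdx\le\eps\int|\n\varphi|^pdx$ for all $\varphi\in W_0^{1,p}(B_R)$ and all balls with $R\le R_0$.
\end{lemma}

In particular $\A\in L^{p'}_{loc}$ and $a_0\in L^1_{loc}$ along any weak solution.

We also use the weak Harnack inequality \cite[Theorem~1.1]{Ku} (see also \cite[Chapter~5]{DGVb}), in the case of an infinite time interval.

\begin{lemma}\label{l:ku}
Let $v\ge0$ be a weak solution to $v_t=\div\B(x,t,\n v)$ in $B_{16\rho}\times(s,\infty)$, where $\B\cdot\zeta\ge c_1'|\zeta|^p$ and $|\B|\le c_2'|\zeta|^{p-1}$. There are $b>0$ and $\g_1\ge1$, depending only on $n,p,c_1',c_2'$, such that the following holds for a.e.\ $t_1>s$. If the mean $N$ of $v(\cdot,t_1)$ over $B_\rho$ is positive and $T=bN^{2-p}\rho^p$, then $v\ge N/\g_1$ a.e.\ in $B_{4\rho}\times(t_1+\frac T2,t_1+T)$.
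\end{lemma}

Although $\A$ is not monotone, along a given function it can be replaced by a monotone field.

\begin{lemma}\label{l:mon}
Let \eqref{str2} hold on a measurable set $S$. There is a Carath\'eodory field $\B(x,t,\zeta)$ on $\R^{n+1}\times\R^n$, odd in $\zeta$, such that
\[
|\B(\zeta)|\le\g|\zeta|^{p-1},\qquad(\B(\zeta)-\B(\zeta'))\cdot(\zeta-\zeta')\ge\g^{-1}|\zeta-\zeta'|^p,\qquad|\ba-\B(\n w)|\le\g G\ \text{ on }S .
\]
\end{lemma}

\begin{proof}
At the points of $S$ where $G^{p'}<\frac{c_1}2|\n w|^p$, put $\mathbf e=\ba-\frac{c_1}4|\n w|^{p-2}\n w$. Then $\mathbf e\cdot\n w\ge\frac{c_1}4|\n w|^p$ and $|\mathbf e|\le\g|\n w|^{p-1}$. Define
\[
\B(\zeta)=\frac{c_1}4|\zeta|^{p-2}\zeta+\frac{|\mathbf e\cdot\zeta|^{p-2}(\mathbf e\cdot\zeta)}{(\mathbf e\cdot\n w)^{p-1}}\,\mathbf e .
\]
The second term is the gradient of a convex function, and $\B(\n w)=\ba$. At all other points omit the second term. At those of them which lie in $S$ we have $|\n w|^{p-1}+|\ba|\le\g G$.
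\end{proof}

\subsection{Local energy estimates}

Suppose that \eqref{sub} holds, and let $\Phi'\ge0$ be bounded, Lipschitz and piecewise $C^1$. Mollify \eqref{sub} in $(x,t)$, multiply by $\Phi'$ of the mollified function and pass to the limit. This gives
\begin{equation}\label{ch}
\Phi(w)_t-\div(\Phi'(w)\ba)+\ba\cdot\n\Phi'(w)\le(\sup\Phi')\,\nu+\Phi'(w)\psi .
\end{equation}
If $w$ is a subsolution, $0\le\Phi'\le1$, and $\Phi'=0$ on $(-\infty,0]$, the last term vanishes. Then for regular $t_1<t_2$ and $\xi\in C_0^\infty(B)$ with $0\le\xi\le1$,
\begin{equation}\label{en}
\int_B\Phi(w)\xi\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_B\ba\cdot\n(\Phi'(w)\xi)\,dxdt\le\nu(B\times(t_1,t_2)).
\end{equation}

An exponential substitution turns solutions into subsolutions.

\begin{lemma}\label{l:red}
Let $u$ be a weak solution to \eqref{eq}, and let $Q\Subset\OT$ be a cylinder of radius $R$. Let $y=\pm u+l$ with $l\in\R$, and let $0<k\le M$. Suppose that $y\le k$ in $Q$ and $|u|\le M$ on $Q\cap\{y>0\}$. Define $\Phi$ by $\Phi(0)=0$, $\Phi'(s)=\exp(\min\{s_+,k\}/k)$. Then $w=\Phi(y)$ is a $(\nu,G)$-subsolution in $Q$, with $e^{2-p}c_1$ in place of $c_1$, where
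\[
G=\g(M^{p-1}g_1+f_1),\qquad\nu=\g\big(M^{p-1}V_1\,dxdt+\nu_1+k^{-1}\sigma\big).
\]
Moreover, for each $c\ge1$ there is $C$, depending on $c$ and the data, such that
\[
D:=M\cH(2R)+\F_C(Q)\le k/C\qquad\text{implies}\qquad\F_c(Q;\nu,\sigma)\le CD .
\]
\end{lemma}

\begin{proof}
Apply \eqref{ch} to $y_t-\div(\pm\A)\le|\mu|+|a_0|$. Since $1\le\Phi'\le e$, the field $\pm\Phi'(y)\A$ satisfies \eqref{str2} on $\{y>0\}$ with the stated constants. On this set
\[
\pm\A\cdot\n\Phi'(y)\ge k^{-1}\Phi'(y)\big(c_1|\n u|^p-G^{p'}\big),\qquad h|\n u|^{p-1}\le c_1k^{-1}|\n u|^p+\g k^{p-1}h^p .
\]
So the gradient terms cancel, and what remains is bounded by $\nu$. We take $\psi=|a_0|\mathbf 1_{\{y\le0\}}$.

Next, $\sigma\le\g(M^pV_2\,dxdt+\nu_2)$. By \eqref{dy} and Lemma~\ref{l:pot}(i), for any fixed $c'\ge1$ and large $C$, the potential $P_2$ of $c'\sigma|_Q$ is at most $\g(c')D$. The same bound holds for $P_1$ of $c'(M^{p-1}V_1\,dxdt+\nu_1)|_Q$. By Lemma~\ref{l:pot}(iii) it also holds for $P_1$ of $c'k^{-1}\sigma|_Q$, if $D\le k/C$ and $C$ is large. It remains to use \eqref{dy} once more.
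\end{proof}

\subsection{Integral estimates of solutions}

Put $\M(r,\tau)=r^n\La(r,\tau)$ and $q=2^{-\frac1{2(p-2)}}$. Define $\varkappa\in(\frac12,1)$ by $\varkappa^{n+\frac p{p-2}}=q$. Then
\begin{equation}\label{M}
\M(\varkappa r,\tau)=q\M(r,\tau),\qquad\M(r,2\tau)=q^2\M(r,\tau).
\end{equation}
Fix $\xi\in C_0^\infty(B_1)$ with $0\le\xi\le1$ and $\xi=1$ on $B_\varkappa$.

\begin{lemma}\label{l:flux}
Let $Q=B_1\times(0,\frac12)$ and $\esssup_t\int_{B_1}w_+dx\le\eps$. Assume one of the following:

{\rm(a)} $\eps\le1$, and $w$ is a $(\nu,G)$-subsolution in $Q$ with $\nu(Q)\le\eps^2$ and $\sigma(Q)\le\eps^4$;

{\rm(b)} $w\ge0$ lies in the same function space, $w_t-\div\ba\ge0$, and \eqref{str2} holds in $Q$ with $G=0$.

\noindent Then, for some $\alpha\in(0,\min\{1,p-2\}]$ and $\ell>p$ depending only on $n$ and $p$,
\[
\iint_Q\big(|\n w_+|^{p-1}+w_+^{p-1}\big)\xi^\ell dxdt\le\g(\eps^{1+\alpha}+\eps^{p-1}).
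\]
\end{lemma}

\begin{proof}
For small $\lambda>0$ put
\[
r=p-1-\lambda,\qquad s=(1+\lambda)(p-1),\qquad\chi=1+\frac p{nr},\qquad\vartheta=\frac{s-1}{r\chi-1}.
\]
At $\lambda=0$ we have $\chi\vartheta=\frac{r\chi-\chi}{r\chi-1}<1$. Fix $\lambda$ so small that $\chi\vartheta<1$, $r\ge1$ and $s\le p$. Then fix $\ell$ with $\ell\chi\vartheta\le\ell-p$. Let $U=1+w_+/\eps$, so that $\int_{B_1}U\,dx\le\g$. The integrals
\[
J=\iint_QU^{-1-\lambda}|\n U|^p\xi^\ell dxdt,\qquad Y=\iint_QU^s\xi^{\ell-p}dxdt
\]
are finite. H\"older's inequality gives $\iint_Q|\n U|^{p-1}\xi^{\ell-1}dxdt\le J^{1/p'}Y^{1/p}$.

In case (a) use \eqref{en} with $\Phi'(w)=1-U^{-\lambda}$ and the cut-off $\xi^\ell$. In case (b) use the reverse inequality with $\Phi'(w)=U^{-\lambda}$. In both cases $0\le\Phi(w)\le w_+$. In case (a) also $\iint_QG\le\g\eps^{4/p'}\le\g\eps^2$ and $\eps^{-1}\sigma(Q)\le\eps^3$. We obtain
\[
\eps^{p-1}J\le\g\eps+\g\eps^{p-1}J^{1/p'}Y^{1/p}.
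\]
Hence $J\le\g(Z+Y)$, where $Z=1+\eps^{2-p}$.

Let $f=(U^r\xi^\ell)^{1/p}$. The Gagliardo--Nirenberg inequality gives, for a.e.\ $t$,
\[
\int f^{p\chi}dx\le\g\int|\n f|^pdx\Big(\int f^{p/r}dx\Big)^{p/n}\le\g\int|\n f|^pdx .
\]
Also $\iint_Q|\n f|^p\le\g(J+Y)$. By the choice of exponents, $U^s\xi^{\ell-p}\le(f^{p\chi})^\vartheta U^{1-\vartheta}$. Therefore $Y\le\g(J+Y)^\vartheta\le\g(Z+Y)^\vartheta$. Since $\vartheta<1$ and $Z\ge1$, it follows that $Y\le\g Z^\vartheta$ and $J\le\g Z$. The integral to be estimated is at most
\[
\eps^{p-1}\big(J^{1/p'}Y^{1/p}+Y\big)\le\g\eps^{p-1}Z^{1-\frac{1-\vartheta}p}.
\]
This is the claim, with $\alpha=(p-2)(1-\vartheta)/p$.
\end{proof}

\begin{lemma}\label{l:step}
Let $w$ be a $(\nu,G)$-subsolution in $Q=B_r\times(t_1,t_2)$, where $t_1$ and $t_2=t_1+\tau/2$ are regular. Write $\La=\La(r,\tau)$ and $\M=\M(r,\tau)$. Suppose that for some $\eps\in(0,1]$
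\[
\esssup_t\int_{B_r}w_+dx\le\eps\M,\qquad\nu(Q)\le\eps^2\M,\qquad\sigma(Q)\le\eps^4\La\M .
\]
Then, with $\g_0$ depending only on the data, for all regular $t\in[t_1,t_2]$,
\begin{align}
\int_{B_{\varkappa r}}w_+(x,t)\,dx&\le\int_{B_r}w_+(x,t_1)\,dx+\g_0\eps^{1+\alpha}\M,\label{sa}\\
\int_{B_{\varkappa r}}(w(x,t_2)-\La)_+dx&\le\g_0\eps^{1+\alpha}\M.\label{sb}
\end{align}
\end{lemma}

\begin{proof}
By scaling, $r=\tau=1$. For $l\in\{0,1\}$ use \eqref{en} with $\Phi'(w)=\min\{1,\eps^{-2}(w-l)_+\}$ and the cut-off $\xi^{\ell+1}$. We have
\[
(w-l)_+-\eps^2\le\Phi(w)\le(w-l)_+,\qquad\ba\cdot\n\Phi'(w)\ge-\eps^{-2}G^{p'}.
\]
Bounding the term with $\n\xi$ by Lemma~\ref{l:flux}, we get for regular $t'<t$
\[
\int_{B_\varkappa}(w(x,t)-l)_+dx\le\int_{B_1}(w(x,t')-l)_+\xi^\ell dx+\g\eps^{1+\alpha}.
\]
The choice $l=0$, $t'=t_1$ gives \eqref{sa}. For \eqref{sb} take $l=1$, $t=t_2$, average over $t'$, and use $(w-1)_+\le w_+^{p-1}$ and Lemma~\ref{l:flux}.
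\end{proof}

\section{Pointwise estimate from above. Proof of Theorem~\ref{t:up}}\label{s:up}

Let $z=(0,0)$. We may assume that both potentials are finite. Fix $\eps\in(0,1]$ with
\begin{equation}\label{eps}
\g_0\eps^\alpha\le\min\{q-q^2,\ 2^{-n-\frac p{p-2}}\}.
\end{equation}
Let $X=\esssup_t\int_{B_R}w_+dx$. Define $T'\le T$ by $\La(R,T')=\La(R,T)+2^{n+\frac p{p-2}}\eps^{-1}R^{-n}X$. Then
\begin{equation}\label{apr}
X\le\eps\M(R/2,\tau)\qquad\text{for all }\tau\le T'.
\end{equation}
Given $\tau_0$, put $\tau_j=2^{-j}\tau_0$, $I_j=(-\tau_j,-\tau_{j+1})$ and
\[
E_j=E_1^{\nu/\eps^2}(z;R,\tau_j)+E_2^{\sigma/\eps^4}(z;R,\tau_j).
\]
By \eqref{dy} we can choose $\tau_0\in(T'/2,T')$ so that all the times $-\tau_j$ are regular and
\begin{equation}\label{sumE}
\sum_jE_j\le2P_1^{\nu/\eps^2}(z;R,T)+2P_2^{\sigma/\eps^4}(z;R,T).
\end{equation}
Let $r_j\in[0,R]$ be the supremum of the radii admissible for one of the two terms of $E_j$. Thus $\La(r_j,\tau_j)\le E_j$. Define
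\[
\rho_0=R,\quad\rho_{j+1}=\max\{\rho_j/2,\,r_{j+1}\},\qquad\lambda_j=\La(\rho_j,\tau_j),\qquad l_0=0,\quad l_{j+1}=l_j+\lambda_j .
\]
Since $\La(\rho_j/2,\tau_j/2)\le\lambda_j/2$, we have $\lambda_{j+1}\le\lambda_j/2+E_{j+1}$. Hence
\begin{equation}\label{lsum}
l:=\lim_jl_j\le2\La(R,\tau_0)+2\sum_jE_j .
\end{equation}
If $\rho_j<R$, then for all $r\in[\rho_j,R]$
\begin{equation}\label{dat}
\nu(B_r\times I_j)\le\eps^2\M(r,\tau_j),\qquad\sigma(B_r\times I_j)\le\eps^4\La(r,\tau_j)\M(r,\tau_j).
\end{equation}
For $r>r_j$ this is the definition of $r_j$, and for $r=r_j$ it follows by a limit from above.

\begin{lemma}
For every $j\ge1$,
\begin{equation}\label{ind}
\int_{B_r}\big(w(x,-\tau_j)-l_j\big)_+dx\le\eps\M(r,2\tau_j)\qquad\text{for }\rho_j\le r\le R .
\end{equation}
If $\rho_j<R$, then also
\begin{equation}\label{S}
S_j(r):=\sup_t\int_{B_r}\big(w(x,t)-l_j\big)_+dx\le\eps\M(r,\tau_j)\qquad\text{for }\varkappa\rho_j\le r\le R,
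\end{equation}
where the supremum is over regular $t\in\bar I_j$.
\end{lemma}

\begin{proof}
If $\rho_j=R$, then $\rho_{j+1}\ge R/2$, and \eqref{ind} for $j+1$ follows from \eqref{apr}. This covers $j=0$.

Now let $\rho_j<R$ and assume \eqref{ind} for $j$. By \eqref{apr}, \eqref{S} holds for $r\in[\varkappa R,R]$. Suppose that it holds for some $r\in[\rho_j,R]$. By \eqref{dat}, Lemma~\ref{l:step} applies to $w-l_j$ in $B_r\times I_j$. From \eqref{sa}, \eqref{ind}, \eqref{M} and \eqref{eps},
\[
S_j(\varkappa r)\le(\eps q^2+\g_0\eps^{1+\alpha})\M(r,\tau_j)\le\eps q\M(r,\tau_j)=\eps\M(\varkappa r,\tau_j).
\]
Descending from $[\varkappa R,R]$ in finitely many steps, we obtain \eqref{S}.

Since $2\tau_{j+1}=\tau_j$ and $l_{j+1}\ge l_j$, \eqref{S} gives \eqref{ind} for $j+1$ when $r\ge\varkappa\rho_j$. If $\rho_{j+1}\le r<\varkappa\rho_j$, then $r\ge\rho_j/2$. In this case \eqref{sb} in $B_{\rho_j}\times I_j$ and \eqref{eps} give
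\[
\int_{B_r}\big(w(x,-\tau_{j+1})-l_{j+1}\big)_+dx\le\g_0\eps^{1+\alpha}\M(\rho_j,\tau_j)\le\eps\M(\rho_j/2,\tau_j)\le\eps\M(r,\tau_j).\qedhere
\]
\end{proof}

By \eqref{lsum}, $l<\infty$. So $\lambda_j\to0$, and $\rho_j^p=\lambda_j^{p-2}\tau_j\to0$. For large $j$, \eqref{S} shows that the mean of $(w-l)_+$ over $B_{\rho_j}\times I_j$ is at most $\g\lambda_j$, which tends to zero. Hence $w_*(z)\le l$, and $w(z)\le l$ if $z$ is a strong Lebesgue point. The theorem follows from \eqref{lsum}, \eqref{sumE} and the choice of $T'$.\qed

\section{Local boundedness of solutions. Proof of Theorem~\ref{t:bdd}}\label{s:bdd}

Fix $(x_0,t_0)\in\OT$. Put $Q_r=B_r(x_0)\times(t_0-r,t_0+r)$ and $Q=Q_{R_0}\Subset\OT$, with a small $R_0\le1$.

\emph{Step 1. A priori estimate.} We show that if $R_0$ is small, then every locally bounded weak solution in $Q$ satisfies
\begin{equation}\label{sup}
\esssup_{Q_{R_0/2}}|u|\le\g(1+R_0^{-n}X),\qquad X=\esssup_{|t-t_0|<R_0}\int_{B_{R_0}(x_0)}|u|\,dx .
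\end{equation}
Let $C$ be the constant of Lemma~\ref{l:red} when $c$ is the constant of Theorem~\ref{t:up}. Take $R_0$ so small that $\F_C(Q)\le1$ and $\cH(2R_0)\le\frac1{2C}$. Let $M(r)=\esssup_{Q_r}|u|$ and $\frac12R_0\le r<r'\le\frac34R_0$.

Apply Lemma~\ref{l:red} in $Q_{r'}$ with $y=\pm u$ and $k=M=M(r')+2C$. Then apply Theorem~\ref{t:up} with $R=T=r'-r$ at almost all points of $Q_r$. This gives
\[
M(r)\le\g\cH(2R_0)M(r')+\g\big(1+(r'-r)^{-n}X\big).
\]
Decrease $R_0$ so that $\g\cH(2R_0)\le\frac12$. The standard iteration lemma \cite[Lemma~6.1]{Gi} yields \eqref{sup}.

\emph{Step 2. Approximation.} Let $u$ be any weak solution. Using Lemma~\ref{l:mon}, write along $u$
\[
\A=\B(\n u)+F_0+F_1,\qquad a_0=d_0+d_1+d_2,
\]
where
\[
|F_0|\le\g f_1,\quad|F_1|\le\g g_1|u|^{p-1},\quad|d_0|\le f_2,\quad|d_1|\le h|\n u|^{p-1},\quad|d_2|\le g_2|u|^{p-1}.
\]
Let $\mathbf 1_j$ be the indicator of $\{|F_1|+|d_1|+|d_2|\le j\}$. For scalars or vectors put $\chi(\zeta,\zeta_0)=\min\{1,2|\zeta|/|\zeta_0|\}^{p-1}$, with $\chi(\zeta,0)=1$. Then
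\begin{equation}\label{chi}
|\zeta_0|^{p-1}\chi\le(2|\zeta|)^{p-1},\qquad|\zeta_0|^{p-1}(1-\chi)\le(2|\zeta-\zeta_0|)^{p-1}.
\end{equation}
Let $\mathcal X=L^p(t_0-R_0,t_0+R_0;W_0^{1,p}(B_{R_0}(x_0)))$. We look for $w\in\mathcal X$ with zero initial value such that
\begin{equation}\label{app}
w_t-\div\big(\B(\n u+\n w)-\B(\n u)\big)=\div\big((\mathbf 1_j\chi_0-1)F_1\big)+(\mathbf 1_j\chi_1-1)d_1+(\mathbf 1_j\chi_0-1)d_2,
\end{equation}
where $\chi_0=\chi(u+w,u)$ and $\chi_1=\chi(\n u+\n w,\n u)$.

To solve \eqref{app}, evaluate $\chi_0,\chi_1$ at a given $\bar w\in\mathcal X$. By Lemma~\ref{l:tr} the right-hand side is bounded in $\mathcal X^*$, uniformly in $\bar w$. The resulting monotone problem has a unique solution $\mathcal S\bar w$ \cite[Chapter~2]{Lio}. It lies in a fixed closed ball $\mathcal B$ of $\{w\in\mathcal X:w_t\in\mathcal X^*\}$, and $\mathcal B$ is closed and convex in $\mathcal X$.

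The map $\mathcal S$ is continuous in $\mathcal X$, by dominated convergence and strong monotonicity. Given $\bar w_i\in\mathcal B$, by the Aubin--Lions lemma we may assume that $\bar w_i$ and $\mathcal S\bar w_i$ converge in $L^p(Q)$. Test the difference of two equations by $\mathcal S\bar w_i-\mathcal S\bar w_{i'}$. Since $\mathbf 1_jF_1$, $\mathbf 1_jd_1$, $\mathbf 1_jd_2$ are bounded and $\chi_0$ does not involve gradients, $(\mathcal S\bar w_i)$ is a Cauchy sequence in $\mathcal X$. Schauder's theorem now gives a solution $w=w_j$ to \eqref{app}.

Test \eqref{app} by $w_j$. Using \eqref{chi}, and Lemma~\ref{l:tr} with dominated convergence for the terms containing $1-\mathbf 1_j$, we find as $j\to\infty$
\[
\sup_t\int w_j^2dx+\|\n w_j\|_p^p\le o(1)\|\n w_j\|_p+\g\iint_Q\big(g_1|w_j|^{p-1}|\n w_j|+h|\n w_j|^{p-1}|w_j|+g_2|w_j|^p\big)dxdt .
\]
For small $R_0$ the last integral is absorbed, by Lemma~\ref{l:tr}. Hence $u_j:=u+w_j\to u$ in $L^\infty_tL^2_x(Q)$.

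The function $u_j$ solves
\[
\partial_tu_j-\div\big(\B(\n u_j)+F_0+\mathbf 1_j\chi_0F_1\big)=\mu+d_0+\mathbf 1_j(\chi_1d_1+\chi_0d_2).
\]
Thus $\pm u_j$ are $(\nu_1+j\,dxdt,\ \g(f_1+j))$-subsolutions. By Theorem~\ref{t:up}, \eqref{K}, \eqref{dy} and Lemma~\ref{l:pot}(i), $u_j$ is locally bounded in $Q$. On the other hand, by \eqref{chi} this equation satisfies \eqref{str}, with new constants depending only on the data and with $h,g_1,g_2,f_1$ multiplied by $\g$. So for a small $R_0$, independent of $j$, estimate \eqref{sup} holds for all $u_j$. Letting $j\to\infty$ we obtain it for $u$.\qed

\section{Expansion of positivity. Proof of Theorem~\ref{t:exp}}\label{s:exp}

Let $\B$ be given by Lemma~\ref{l:mon} with $S=Q\cap\{w>0\}$. Let $b$ and $\g_1$ be the constants of Lemma~\ref{l:ku} for such fields. Choose $\vartheta\in(0,1]$ so that $v_0=\vartheta(k-w_+(\cdot,s))\mathbf 1_{B_\rho}$ has mean $N$ over $B_\rho$.

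Let $v$ solve $v_t=\div\B(\n v)$ in $B_{16\rho}\times(s,\infty)$ with zero lateral values and $v(\cdot,s)=v_0$ \cite[Chapter~2]{Lio}. Then $0\le v\le k$ and $v\in C([s,\infty);L^2)$. Letting $t_1\downarrow s$ in Lemma~\ref{l:ku}, we get
\begin{equation}\label{vlow}
v\ge N/\g_1\qquad\text{a.e.\ in }B_{4\rho}\times(s+\tfrac T2,s+T).
\end{equation}

The function $y=v+w-k$ satisfies $y_t-\div(\B(\n v)+\ba)\le\nu+\psi$, and $y(\cdot,s)\le0$. On $\{y>0\}$ we have $w>0$. Since $\B$ is odd and strongly monotone, on this set
\[
(\B(\n v)+\ba)\cdot\n y\ge\g^{-1}|\n y|^p-\g G|\n y|\ge-\g G^{p'} .
\]
Put $\delta=1/C$ and apply \eqref{en} to $y$ with $\Phi'(y)=\min\{1,y_+/(\delta N)\}$. Let the cut-off tend to $1$. The term with its gradient tends to zero by Hardy's inequality, because $y_+\le v\in L^p_tW_0^{1,p}$. For large $C$, Lemma~\ref{l:pot}(ii) gives $\nu(Q)\le\g\delta N\rho^n$ and $\sigma(Q)\le\g(\delta N)^2\rho^n$. Hence
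\begin{equation}\label{yl1}
\esssup_{s<t<s+T}\int_{B_{16\rho}}y_+dx\le\delta N|B_{16\rho}|+\nu(Q)+\frac{\g\sigma(Q)}{\delta N}\le\g\delta N\rho^n .
\end{equation}

Now $\tilde w=w-(k-N/\g_1)$ is a $(\nu,G)$-subsolution, and $\tilde w\le y$ in the cylinder \eqref{vlow}. Apply Theorem~\ref{t:up} to $\tilde w$, with radius $\eps\rho$, $\eps\le1$, and length $T/4$. For large $C$ and a.e.\ $z\in B_{2\rho}\times(s+\frac34T,s+T)$ we obtain from \eqref{yl1}
\[
\tilde w(z)\le\g\big(\eps^{\frac p{p-2}}+\eps^{-n}\delta+\delta\big)N .
\]
Choose $\eps$ and then $C$ so that the right-hand side is at most $N/(2\g_1)$. This proves the theorem with $\eta=1/(2\g_1)$.\qed

\begin{corollary}\label{c:exp}
There are $b>0$, $C>1$ and $\eta\in(0,1)$, depending only on the data, with the following property. Let $u$ be a weak solution to \eqref{eq}, $0<N\le k\le M$ and $T=bN^{2-p}\rho^p$. Let $Q=B_{16\rho}\times(s,s+T)\Subset\OT$, with $s$ regular. Suppose that $U=\pm u+l\ge0$ in $Q$, that $|u|\le M$ on $Q\cap\{U<k\}$, and that
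\[
\frac1{|B_\rho|}\int_{B_\rho}\min\{U(x,s),k\}\,dx\ge N,\qquad M\cH(32\rho)+\F_C(Q)\le N/C .
\]
Then $U\ge\eta N$ a.e.\ in $B_{2\rho}\times(s+\frac34T,s+T)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:red} to $y=k-U$. The subsolution $w=\Phi(y)$ satisfies $\Phi(k)-w_+\ge\min\{U,k\}$ and $0\le\Phi(k)-w\le eU$. Use Theorem~\ref{t:exp} with $\Phi(k)$ in place of $k$, and rename the constants.
\end{proof}

\section{Continuity of solutions. Proof of Theorem~\ref{t:cont}}\label{s:cont}

Fix $z_0=(x_0,t_0)\in\OT$. Let $\omega$ be the infimum of the essential oscillations of $u$ over neighbourhoods of $z_0$. It is finite by Theorem~\ref{t:bdd}, and it suffices to show that $\omega=0$.

Suppose that $\omega>0$. Choose a neighbourhood $O\Subset\OT$ of $z_0$ on which the essential bounds $m_\pm$ of $u$ satisfy $(1-\frac\eta2)k<\omega$, where $k=m_+-m_-$. Put $N=k/2$, $M=2\esssup_O|u|$ and $T=bN^{2-p}\rho^p$. Take a regular $s\in(t_0-T,t_0-\frac34T)$.

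For small $\rho$ the cylinder $Q=B_{16\rho}(x_0)\times(s,s+T)$ lies in $O$. By \eqref{H} and \eqref{K} it also satisfies the smallness condition of Corollary~\ref{c:exp}. One of the functions $u-m_-$, $m_+-u$ has mean at least $N$ over $B_\rho(x_0)$ at time $s$. Hence the oscillation of $u$ over $B_{2\rho}(x_0)\times(s+\frac34T,s+T)$ is at most $(1-\frac\eta2)k<\omega$. This set is a neighbourhood of $z_0$, a contradiction.\qed

\section{Harnack inequality. Proof of Theorem~\ref{t:har}}\label{s:har}

We use the selection argument of Krylov and Safonov in the manner of \cite{DGV}. Since $u$ is continuous, all times are regular.

\begin{proposition}\label{p:har}
There are $\theta_0,C_0\ge1$ and $\eps_0,\eta_1\in(0,1)$, depending only on the data, with the following property. Let $u\ge0$ be a weak solution, $N>0$, $T=\theta_0N^{2-p}\rho^p$ and $Q=B_{4\rho}(x_0)\times(t_0-2T,t_0+2T)\subset\OT$. Assume that $\cH(\rho)\le\eps_0$ and $\F_{C_0}(Q)\le\eps_0N$. If $u(x_1,t_0)\ge N$ for some $x_1\in B_\rho(x_0)$, then $u(\cdot,t_0+T)\ge\eta_1N$ in $B_\rho(x_0)$.
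\end{proposition}

\begin{proof}
By scaling, $\rho=N=1$ and $(x_0,t_0)=(0,0)$. Let $b,\eta$ be the constants of Corollary~\ref{c:exp}, and define $\beta$ by $\eta=2^{-\beta}$. The constants $C_0$ and $\eps_0$ are chosen last.

\emph{Step 1. A ball with large mean.} Let $D_s=\overline{B_s(x_1)}\times[-s,0]$. Let $\bar s$ be the largest $s\in[0,1)$ for which $\max_{D_s}u\ge(1-s)^{-\beta}$. Put $d=(1-\bar s)/2$, $N_*=(2d)^{-\beta}\ge1$ and $k=2^\beta N_*$. There is $(\bar x,\bar t)\in D_{\bar s}$ with $u(\bar x,\bar t)\ge N_*$. By maximality of $\bar s$,
\[
u\le k\qquad\text{in }B_d(\bar x)\times(\bar t-d^pN_*^{2-p},\bar t)\subset D_{\bar s+d}.
\]
In this cylinder apply Lemma~\ref{l:red} with $y=u$ and $M=k$. Then apply Theorem~\ref{t:up} at $(\bar x,\bar t)$ with radius $r_0=\eps d$. This gives
\[
N_*\le\g\Big(\eps^{\frac p{p-2}}N_*+\sup_tr_0^{-n}\int_{B_{r_0}(\bar x)}u\,dx+\eps_0k\Big).
\]
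Fix $\eps\le\frac1{32}$ with $\g\eps^{p/(p-2)}\le\frac14$, and require $\g2^\beta\eps_0\le\frac14$. We find a time $s_0\in(-1,0)$ at which $u\le k$ in $B_{r_0}(\bar x)$ and the mean of $u$ over this ball is at least $N_0=\eta_0N_*$. Here $\eta_0\in(0,1)$ depends only on the data.

\emph{Step 2. Doubling the radius.} Put $r_i=2^ir_0$, $N_i=\eta^iN_0$ and $s_{i+1}=s_i+bN_i^{2-p}r_i^p$. Let $j\ge1$ be such that $\frac1{64}<r_j\le\frac1{32}$. Apply Corollary~\ref{c:exp} to $U=u$, first with $N=N_0$ and $M=k$, and then successively with $N=k=M=N_i$. This gives $u(\cdot,s_i)\ge N_i$ in $B_{r_i}(\bar x)$ for $1\le i\le j$. By the choice of $\beta$,
\[
N_j=\eta_0\Big(\frac\eps{2r_j}\Big)^\beta\ge\frac1\g,\qquad s_j\le\g N_j^{2-p}\le\g .
\]

\emph{Step 3. Reaching a given point.} Let $x\in B_1(0)$. The segment $[\bar x,x]$ lies in $B_2(0)$ and has length less than $3$. Divide it into $192$ equal parts, each shorter than $r_j$. Apply the corollary $192$ times with radius $r_j$, moving the centre by one part each time. We obtain $u(\cdot,s')\ge N':=\eta^{192}N_j$ in $B_{r_j}(x)$ for some $s'\in(-1,\g)$.

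Fix $\theta_0\ge1$, depending only on the data, so large that $\theta_0-s'\ge b(N')^{2-p}r_j^p$. Define $N''\le N'$ by $b(N'')^{2-p}r_j^p=\theta_0-s'$. Then $N''\ge1/\g$, and a last application with $N=k=M=N''$ gives $u(x,\theta_0)\ge\eta N''$.

All the cylinders used have radius at most $\frac12$ and lie in $B_3(0)\times[-1,\theta_0]$. In every application of the corollary, $N\ge1/\g$ and $M/N\le2^\beta/\eta_0$. So all the smallness conditions hold if $C_0$ is large and $\eps_0$ is small, depending only on the data.
\end{proof}

To prove Theorem~\ref{t:har}, put $c=\theta_0^{1/(p-2)}$, take $\g\ge\max\{C_0,1/\eps_0\}$, and suppose that $u_0>\g\F_\g(Q)$. The proposition with $N=u_0$ gives the right-hand inequality.

For the left-hand one, fix $L\ge2/\eta_1$ with $L^{p-2}\ge2$, and put $c'=c/L$. Suppose that $u(x_1,t_0-\theta'\rho^p)\ge Lu_0$ for some $x_1\in B_\rho(x_0)$. Apply the proposition at this time with $N=Lu_0$; its cylinder is contained in $Q$. We get $u_0\ge\eta_1Lu_0\ge2u_0$, which is false. Taking also $\g\ge L$ completes the proof.\qed

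\begin{remark}\label{r:time}
Let $h,g_1,g_2$ depend on $t$ as well, with $V_1\in\K_1$ and $V_2\in\K_2$. For solutions with $|u|\le M_0$, Theorems~\ref{t:cont} and \ref{t:har} remain true with no condition on $\cH$, if $\nu_1,\nu_2$ are replaced by $\nu_1+M_0^{p-1}V_1\,dxdt$ and $\nu_2+M_0^pV_2\,dxdt$. Indeed, in Sections~\ref{s:cont} and \ref{s:har} these coefficients enter only through Lemma~\ref{l:red}, which is used there with $M\le\g M_0$.

Boundedness can no longer be deduced. The unbounded function $u=(|x|^2+|t|^{1/p})^{-1/(4p)}$ belongs to the energy space in $B_1\times(-1,1)$. It satisfies $|u_t-\Delta_pu|\le g_2(t)u^{p-1}$ with $g_2=\g|t|^{-1+(p-2)/(4p^2)}$, and $g_2\in\K_1$ by Remark~\ref{r:ex}.
\end{remark}

\section{Pointwise estimate from below. Proof of Theorem~\ref{t:two}}\label{s:low}

The upper bound in (i) is a special case of Theorem~\ref{t:up}. For the lower bound we need one more lemma. All balls are centred at $x_0$.

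\begin{lemma}\label{l:low}
There are $K,\eta_2>0$, depending only on the data, with the following property. Let $v\ge0$ belong to the energy space in $B_{32r}\times(t_0-\tau,t_0)$ and satisfy $v_t-\div\ba=\mu\ge0$, where \eqref{str2} holds for $v$ with $G=0$. If
\[
\mu\big(B_r\times(t_0-\tau,t_0-\tfrac\tau2)\big)>K\M(r,\tau),
\]
then $v\ge\eta_2\La(r,\tau)$ a.e.\ in $B_{4r}\times(t_0-\frac\tau8,t_0)$.
\end{lemma}

\begin{proof}
By scaling and translation, $2r=\tau=t_0=1$. Let $b$ be the constant of Theorem~\ref{t:exp}, and put $N_1=(2b)^{1/(p-2)}$. Suppose that the mean of $v(\cdot,s)$ over $B_1$ is at most $N_1$ for a.e.\ $s\in(0,\frac12)$. Testing the equation by $\xi^{\ell+1}$ and using Lemma~\ref{l:flux}(b), we get $\mu(B_{1/2}\times(0,\frac12))\le\g$. This is impossible if $K$ is large. So the mean exceeds $N_1$ at some regular $s\in(0,\frac12)$.

Define $N\in(b^{1/(p-2)},N_1)$ by $bN^{2-p}=1-s$. For large $k$ the mean of $\min\{v(\cdot,s),k\}$ over $B_1$ is at least $N$. Theorem~\ref{t:exp}, applied to the $(0,0)$-subsolution $k-v$ with $\rho=1$, gives $v\ge\eta N$ in $B_2\times(\frac78,1)$.
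\end{proof}

Fix $\tau_0\le T$ and put $\tau_j=2^{-j}\tau_0$. By \eqref{dy} it suffices to prove
\begin{equation}\label{goal}
\sum_{j\ge0}E_1^{\mu/K}(z_0;R,\tau_j)\le\g u_*(z_0).
\end{equation}
Fix an integer $L\ge6p$. Let $J$ be a finite set of indices, all congruent modulo $L$. For each $j\in J$ let $r_j\le R$ be admissible for $\mu/K$ at the scale $\tau_j$, and put $\lambda_j=\La(r_j,\tau_j)$. Since there are only $L$ residue classes, \eqref{goal} follows if $\sum_{j\in J}\lambda_j\le\g u_*(z_0)$ for every such choice.

Call $j\in J$ \emph{good} if $\lambda_i\le q^{j-i}\lambda_j$ for all $i\in J$ with $i>j$. If $j$ is not good, there is $i>j$ with $\lambda_j<q^{i-j}\lambda_i$. Repeating this, we reach a good $i$ with the same property. Hence
\[
\sum_{j\in J}\lambda_j\le\frac1{1-q}\sum_{i\text{ good}}\lambda_i .
\]
If $j$ is good and $i>j$, then $r_i^p=\lambda_i^{p-2}\tau_i\le2^{-(i-j)/2}r_j^p$. Thus $r_i\le r_j/8$ and $\tau_i\le\tau_j/8$, that is,
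\[
B_{32r_i}\times(t_0-\tau_i,t_0)\subset B_{4r_j}\times(t_0-\tfrac{\tau_j}8,t_0).
\]
Let $j_1<\dots<j_m$ be the good indices. By this inclusion we may apply Lemma~\ref{l:low} successively to $u$, $u-\eta_2\lambda_{j_1}$, $u-\eta_2(\lambda_{j_1}+\lambda_{j_2})$, and so on. We obtain $u\ge\eta_2(\lambda_{j_1}+\dots+\lambda_{j_m})$ a.e.\ in $B_{4r_{j_m}}\times(t_0-\frac18\tau_{j_m},t_0)$. This proves \eqref{goal}, and with it (i).

The first assertion of (ii) is contained in Theorem~\ref{t:cont}. For the converse, let $u$ be a continuous solution with right-hand side $c\mu$, and let $S\subset\OT$ be compact. For $z=(x,t)\in S$ and small $R$, put $Q_z=B_{32R}(x)\times(t-R,t)$. The lower bound in (i), applied to $u-\inf_{Q_z}u$, gives
\[
P_1^{c\mu/\g}(z;R,R)\le\g\operatorname*{osc}_{Q_z}u .
\]
The right-hand side tends to zero as $R\to0$, uniformly on $S$. Since $c>0$ is arbitrary, $\mu\in\K_1$.\qed

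\end{document}
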